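\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\rd}{\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Singular models without generating functions]
{The canonical divergence of singular models\\ without generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\em quasi-Hessian manifold}, in the sense of Nakajima-Ohmoto, is a dually flat space whose metric may degenerate. Its canonical divergence satisfies the extended Pythagorean theorem and the projection theorem, and recovers the metric and the cubic tensor. We derive all three results from one formula for the differential of the divergence, by integrating, evaluating and differentiating it. The formula is an immediate consequence of the Legendre condition. No generating function, adapted coordinate system or case-by-case computation is needed. We also identify the exceptional case that must be added to the projection theorem.
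\end{abstract}

\maketitle

{\small
\setcounter{tocdepth}{2}
\tableofcontents
}

\section{Introduction}
Many applications of the {\em dually flat structure} rest on the extended Pythagorean theorem and the projection theorem (Amari-Nagaoka \cite{AN}). Nakajima-Ohmoto \cite{NO} carried both over to {\em quasi-Hessian manifolds}. These are glued from arbitrary Legendre submanifolds of $\R^{2n+1}$, so there may be neither a potential nor a dual potential. They also showed that the {\em canonical divergence} $\D$ is a weak contrast function which recovers the possibly degenerate metric $h$ and the cubic tensor $C$. The purpose of this paper is a simpler proof of these three results \cite[Theorems 4.7, 4.8, 4.10]{NO}.

In \cite{NO}, the missing potential is replaced by a {\em generating function} $g(\bx_I,\bp_J)$, attached to a partition $I\sqcup J$ of the indices that depends on the point. The projection theorem is proved through $g$. For the theorem on contrast functions, each of $h$, $C$ and $\D$ is expressed through $g$, with cases according to the position of the indices, and the expressions are compared.

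We observe that no replacement for the potential is needed. The functions $\bx,\bp,z$ remain smooth where $h$ degenerates, whether or not they serve as coordinates, and the Legendre condition $dz=\bp\cdot d\bx$ gives at once
$$d\D=(\bp(a)-\bp(b))\cdot d\bx(a)-(\bx(a)-\bx(b))\cdot d\bp(b)$$
at $(a,b)$. {\em Integrating} this along a curve gives the Pythagorean theorem (Theorem \ref{pytha}). {\em Evaluating} it on a tangent space gives the projection theorem (Theorem \ref{proj}). {\em Differentiating} it gives $h$ and $C$ (Theorem \ref{contrast}). The saving lies in the last two theorems; the Pythagorean theorem already has a short proof in \cite{NO}, by the classical three-point identity. We also prove the two facts behind the global statements: that $e/m$-curves project into straight lines, which is sketched in \cite{NO}, and that $\D$ extends over a simply connected manifold, which is asserted there.

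The ingredients have the following precedents.
\begin{itemize}
\item[-] For non-degenerate $h$, the above formula is the familiar gradient formula for the Bregman divergence (cf.\ \cite{AN, AA}). Differentiating a divergence by means of a conormal map goes back to Kurose \cite{Kurose}; indeed, $\D$ is his geometric divergence written for the wavefront $(\bx,z)$. Ciaglia et al.\ \cite{CMPSZ} describe the canonical divergence of a dually flat manifold through its mixed second differential.
\item[-] Our expression for $C$ is the usual cubic form of a Lagrange submanifold (see e.g.\ \cite[Lemma 2]{Anciaux}). Kayo \cite{Kayo} takes it as the definition of $C$ for quasi-Codazzi structures and proves its symmetry without coordinates; Lemma \ref{hC} is the flat case of that calculus. In \cite{Kayo, Kayo2}, weak contrast functions are supplied by the existence theorem of Matumoto \cite{Matumoto}.
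\item[-] Nakajima \cite{Nakajima} computes some further derivatives of $\D$, again through generating functions. They are special cases of (\ref{mixed}) below.
\end{itemize}
None of these results is assumed in our proofs.

Two statements in the arXiv text of \cite{NO}, whose numbering we follow, cannot hold as printed. The projection theorem overlooks a curve that folds back so that its two ends have the same projection (Example \ref{fold}). The formula for $C$ has its sign reversed (Remark \ref{sign}); the correct sign appears in \cite{Nakajima}. We prove the corrected statements, with no other change of hypotheses.

\S 2 fixes the contact geometry and \S 3 recalls quasi-Hessian manifolds. The three theorems are proved in \S 4, and \S 5 comments on their scope.

All manifolds and maps are smooth. Vectors in $\R^n$ are printed in bold, and a dot is the standard pairing. For vector fields $X,Y,Z$ we write $XY\bx\cdot Z\bp$ for $(X(Y\bx))\cdot(Z\bp)$. A prime never means a derivative.

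\section{Contact geometry and Legendre duality}
Let $(\bx,\bp,z)$ be the coordinates of $\R^{2n+1}$. We call a map $f=(\bx,\bp,z):M\to\R^{2n+1}$ {\em integral} if
\begin{equation}\label{leg}
dz=\bp\cdot d\bx \quad\mbox{on $M$.}
\end{equation}
The dual height $z'=\bp\cdot\bx-z$ then satisfies $dz'=\bx\cdot d\bp$. A {\em Legendre submanifold} is an $n$-dimensional submanifold whose inclusion is integral. The exterior derivative of (\ref{leg}) is $\sum dp_i\wedge dx_i=0$, that is,
\begin{equation}\label{lag}
Y\bx\cdot Z\bp=Z\bx\cdot Y\bp
\end{equation}
for all vector fields $Y,Z$ on $M$.

The {\em affine Legendre equivalences} are the transformations
\begin{equation}\label{G}
(\bx,\bp,z)\mapsto\bigl(A\bx+\bx_0,\ (A^T)^{-1}(\bp+\bp_0),\ z+\bp_0\cdot\bx+z_0\bigr),
\end{equation}
with $A$ invertible and $\bx_0,\bp_0,z_0$ constant. They form a group $G$ preserving $dz-\bp\cdot d\bx$.

\section{Quasi-Hessian structure}
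The definitions in this section and the next are those of \cite{NO}.

\subsection{Coherent tangent bundles}
A Legendre submanifold $L$ carries the vector bundle $E\subset L\times\R^{n+1}$ with fibers $\{(\bu,\bp\cdot\bu)\mid\bu\in\R^n\}$ and the bundle map $\Phi=d(\bx,z):TL\to E$. The connection $\nabla^E$ is ordinary differentiation followed by projection to $E$ along the last axis. Using $(\bp,\bx,z')$ in place of $(\bx,\bp,z)$, one gets $(E',\Phi',\nabla^{E'})$. These are the {\em coherent tangent bundles}, an affine version of a notion of Saji-Umehara-Yamada \cite{SUY}.

Dropping the last component trivializes both bundles, and the definitions become
\begin{equation}\label{triv}
\Phi(Y)=Y\bx,\quad \Phi'(Y)=Y\bp,\quad \nabla^E_X\bu=X\bu,\quad \nabla^{E'}_X\bu'=X\bu'.
\end{equation}
The two bundles are paired by $\tau(\bu,\bu')=\frac12\bu\cdot\bu'$.

\subsection{Quasi-Hessian manifolds}
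\begin{dfn}
A {\em quasi-Hessian manifold} is a manifold $M$ with an open cover $\{U_\alpha\}$, embeddings $f_\alpha:U_\alpha\to\R^{2n+1}$ onto Legendre submanifolds (the {\em local models}), and locally constant maps $g_{\alpha\beta}:U_\alpha\cap U_\beta\to G$ such that
$$f_\alpha=g_{\alpha\beta}f_\beta,\qquad g_{\alpha\beta}g_{\beta\gamma}=g_{\alpha\gamma}.$$
The bundles $E$ and $E'$ are glued by the matrices $A$ and $(A^T)^{-1}$ of the $g_{\alpha\beta}$. This respects (\ref{triv}) and $\tau$.
\end{dfn}

\begin{rem}
In \cite{NO} the cocycle condition is written only on the local models. Our form is no extra assumption. The matrices $A$ must form a cocycle for $E$ to be glued, so $g_{\alpha\beta}g_{\beta\gamma}g_{\alpha\gamma}^{-1}$ has $A=\mathrm{id}$ and a fixed point. By (\ref{G}) it is the identity.
\end{rem}

\begin{lem}\label{global}
If $M$ is connected and simply connected, there are locally constant maps $g_\alpha:U_\alpha\to G$ with $g_\alpha g_{\alpha\beta}=g_\beta$, unique up to a common left factor in $G$. Hence the maps $g_\alpha f_\alpha$ glue to an integral map $f:M\to\R^{2n+1}$.
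\end{lem}

\begin{proof}
This is the usual developing map. Give $G$ the discrete topology and identify $(a,g)\in U_\alpha\times G$ with $(a,g\,g_{\alpha\beta}(a))\in U_\beta\times G$. The result is a covering space of $M$ whose sections are the families $(g_\alpha)$ in question. The covering is trivial since $M$ is simply connected, so $G$ permutes its sections transitively. Finally, $g_\beta f_\beta=g_\alpha g_{\alpha\beta}f_\beta=g_\alpha f_\alpha$.
\end{proof}

We call $f$ a {\em global model}; when $M$ is itself a Legendre submanifold, we use its inclusion. In a global model, (\ref{leg}), (\ref{lag}) and (\ref{triv}) hold on all of $M$.

\subsection{Metric and cubic tensor}
\begin{dfn}
The {\em quasi-Hessian metric} and the {\em canonical cubic tensor} are
\begin{align*}
h(Y,Z)&=\tau(\Phi Y,\Phi'Z)+\tau(\Phi Z,\Phi'Y),\\
C(X,Y,Z)&=\tau(\Phi Z,\nabla^{E'}_X\Phi'Y)-\tau(\nabla^E_X\Phi Y,\Phi'Z)\\
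&\qquad+\tau(\Phi Y,\nabla^{E'}_X\Phi'Z)-\tau(\nabla^E_X\Phi Z,\Phi'Y).
\end{align*}
\end{dfn}

\begin{lem}\label{hC}
In any model,
$$h(Y,Z)=Y\bx\cdot Z\bp,\qquad C(X,Y,Z)=Z\bx\cdot XY\bp-XY\bx\cdot Z\bp.$$
\end{lem}

\begin{proof}
By (\ref{triv}), $h$ is the average of the two sides of (\ref{lag}), and $C$ is the average of the two sides of
$$Z\bx\cdot XY\bp-XY\bx\cdot Z\bp=Y\bx\cdot XZ\bp-XZ\bx\cdot Y\bp.$$
This equality is the derivative of (\ref{lag}) along $X$.
\end{proof}

\section{Divergence}

\subsection{Geodesic-like curves}
In this subsection $M$ is given a global model.

\begin{dfn}
An immersion $c$ of an interval into $M$ is an {\em $m$-curve} if, for each $t$, the vectors $(\nabla^{E'}_{\dot c})^k\Phi'(\dot c)(t)$, $k\ge0$, span a one-dimensional space. An {\em $e$-curve} is defined likewise with $\nabla^E$ and $\Phi$.
\end{dfn}

\begin{lem}\label{line}
For an $m$-curve $c$, this space is a line $\R\bm\subset\R^n$ independent of $t$. Thus the velocity of $\bp\circ c$, and the difference of any two of its values, lie in $\R\bm$. The same holds for $\bx\circ c$ along an $e$-curve, with a line $\R\be$.
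\end{lem}

\begin{proof}
By (\ref{triv}), the vectors in the definition are the derivatives of $\bp\circ c$ of positive order. Given $t_0$, choose one of them, $\bw$, with $\bw(t_0)\ne0$. Near $t_0$ the space is $\R\bw$ and contains $\dot{\bw}$, so $\bw/|\bw|$ has derivative zero. Hence the space is locally constant, and therefore constant. For $e$-curves, replace $\bp$ by $\bx$.
\end{proof}

\begin{dfn}
Let $S$ be a submanifold through $q$. An $m$-curve through $q$ is {\em orthogonal} to $S$ at $q$ if $\bm\cdot d\bx=0$ on $T_qS$, and an $e$-curve is so if $\be\cdot d\bp=0$ on $T_qS$. An $e$-curve and an $m$-curve through $q$ are {\em strictly orthogonal} if $\be\cdot\bm=0$.
\end{dfn}

These conditions do not depend on the model, since (\ref{G}) acts on $\be,d\bx$ by $A$ and on $\bm,d\bp$ by $(A^T)^{-1}$.

\subsection{Canonical divergence}
\begin{dfn}
The {\em canonical divergence} of a model $(\bx,\bp,z)$ is
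\begin{align*}
\D(a,b)&=z(a)+z'(b)-\bx(a)\cdot\bp(b)\\
&=\bigl(z(a)-z(b)\bigr)-\bp(b)\cdot\bigl(\bx(a)-\bx(b)\bigr).
\end{align*}
\end{dfn}

The transformation (\ref{G}) adds $\bp_0\cdot(\bx(a)-\bx(b))$ to both terms of the last difference, so $\D$ is $G$-invariant. Consequently, on any quasi-Hessian manifold $M$, the local models determine the germ of $\D$ at each point of the diagonal. If $M$ is connected and simply connected, a global model extends these germs to $M\times M$, and by Lemma \ref{global} the extension does not depend on its choice.

\begin{lem}\label{key}
We have $\D(a,a)=0$, and at $(a,b)$,
\begin{equation}\label{dD}
d\D=\bigl(\bp(a)-\bp(b)\bigr)\cdot d\bx(a)-\bigl(\bx(a)-\bx(b)\bigr)\cdot d\bp(b).
\end{equation}
\end{lem}

\begin{proof}
Differentiate the second expression for $\D$ and substitute (\ref{leg}) at $a$ and at $b$. The two terms $\pm\bp(b)\cdot d\bx(b)$ cancel.
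\end{proof}

For the next two theorems, as in \cite{NO}, $M$ is either a Legendre submanifold of $\R^{2n+1}$ or a connected and simply connected quasi-Hessian manifold. We fix a global model.

\begin{thm}\label{pytha}
{\bf (Extended Pythagorean Theorem)}
Suppose that an $e$-curve joins $a$ to $q$, an $m$-curve joins $q$ to $b$, and the two curves are strictly orthogonal at $q$. Then
$$\D(a,b)=\D(a,q)+\D(q,b).$$
\end{thm}

\begin{proof}
Put $F=\D(-,b)-\D(-,q)$. By (\ref{dD}), $dF=(\bp(q)-\bp(b))\cdot d\bx$. By Lemma \ref{line}, the first factor lies in $\R\bm$, and along the $e$-curve the second takes values in $\R\be$. So $F$ is constant on the $e$-curve, and $F(a)=F(q)=\D(q,b)$.
\end{proof}

\begin{thm}\label{proj}
{\bf (Projection Theorem)}
Let $S\subset M$ be a submanifold and $q\in S$.
\begin{enumerate}
\item Let an $m$-curve join $b$ to $q$. Then $q$ is a critical point of $\D(-,b)|_S$ if and only if the curve is orthogonal to $S$ at $q$ or $\bp(b)=\bp(q)$.
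\item Let an $e$-curve join $a$ to $q$. Then $q$ is a critical point of $\D(a,-)|_S$ if and only if the curve is orthogonal to $S$ at $q$ or $\bx(a)=\bx(q)$.
\end{enumerate}
\end{thm}

\begin{proof}
By (\ref{dD}), the differentials of the two functions at $q$ are the restrictions to $T_qS$ of
$$(\bp(q)-\bp(b))\cdot d\bx\qquad\mbox{and}\qquad(\bx(q)-\bx(a))\cdot d\bp.$$
By Lemma \ref{line}, the first factors are multiples of $\bm$ and $\be$, respectively.
\end{proof}

Thus orthogonality always implies criticality, and the converse holds whenever the two ends have different projections. This is automatic if $h$ is non-degenerate along the curve, since the projected curve then moves along a line with non-zero velocity. In general the exceptional case, absent from \cite[Theorem 4.8]{NO}, does occur.

\begin{exam}\label{fold}
Take the model $z=x_1^3/3+x_2^2/2$, $\bp=(x_1^2,x_2)$ of \cite[Example 3.4]{NO}, with coordinates $(x_1,x_2)$. The curve $c(t)=(2t-1,0)$, $0\le t\le1$, is an $m$-curve from $b=(-1,0)$ to $q=(1,0)$ with $\bm=(1,0)$. On $S=\{x_2=0\}$, the function $\D(-,b)=x_1^3/3-x_1-2/3$ is critical at $q$. Yet $\bm\cdot d\bx=dx_1$ does not vanish on $T_qS$.
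\end{exam}

\subsection{Weak contrast functions}
Let $\rho$ be a function near the diagonal of $M\times M$. Following Eguchi \cite{Eguchi}, we form $\rho[X_1\cdots X_k|Y_1\cdots Y_l]$ by applying $X_1\cdots X_k$ in the first variable and $Y_1\cdots Y_l$ in the second, and restricting to the diagonal. We call $\rho$ a {\em weak contrast function} if $\rho[-|-]$, $\rho[X|-]$ and $\rho[-|X]$ vanish for all $X$.

\begin{thm}\label{contrast}
On any quasi-Hessian manifold, $\D$ is a weak contrast function, and
$$h(Y,Z)=-\D[Y|Z],\qquad C(X,Y,Z)=\D[XY|Z]-\D[Z|XY].$$
\end{thm}

\begin{proof}
Work in a local model. By Lemma \ref{key}, $\D$ and $d\D$ vanish on the diagonal, which is the first claim. By (\ref{dD}), applying $X$ in the first variable and $Y$ in the second gives $-(X\bx)(a)\cdot(Y\bp)(b)$. Hence, for all $k,l\ge1$,
\begin{equation}\label{mixed}
\D[X_1\cdots X_k|Y_1\cdots Y_l]=-(X_1\cdots X_k\bx)\cdot(Y_1\cdots Y_l\bp).
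\end{equation}
The two formulas are now those of Lemma \ref{hC}.
\end{proof}

\begin{rem}\label{sign}
In \cite[Theorem 4.10]{NO}, $C$ is printed as $-\D[XY|Z]+\D[Z|XY]$. This cannot be right: in Example \ref{fold}, for $X=\rd/\rd x_1$, one has $C(X,X,X)=2$, $\D[XX|X]=0$ and $\D[X|XX]=-2$.
\end{rem}

\section{Discussions}

\subsection{Symmetry of the cubic tensor}
In \cite{NO} the symmetry of $C$ is also obtained from a generating function. It can be read off from Lemma \ref{hC}, as in \cite{Kayo}. By definition, $C$ is symmetric in $Y,Z$ and linear over functions in $X$. Moreover, by (\ref{lag}),
$$C(X,Y,Z)-C(Y,X,Z)=Z\bx\cdot[X,Y]\bp-[X,Y]\bx\cdot Z\bp=0.$$
So $C$ is a totally symmetric tensor.

\subsection{Conclusion}
Once a model is given, the proofs use only the equation $dz=\bp\cdot d\bx$. They never use that $f$ is an immersion or that $\dim M=n$, the two properties on which the existence of a generating function depends. Theorems \ref{pytha}, \ref{proj} and \ref{contrast} therefore hold for every integral map $f:M\to\R^{2n+1}$, with (\ref{triv}) taken as the definition of the two bundles. This includes smooth parametrizations of the singular Legendre varieties proposed in \cite[Remark 3.21]{NO}, as well as models with redundant parameters.

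\end{document}
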